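\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}
\setlist[enumerate,1]{label={\roman*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title{Nonholonomic mechanics as a classical limit of the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
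The equations of nonholonomic mechanics are generated by a bracket that violates the Jacobi identity, and this has obstructed their quantization since the work of Eden in 1951. We prove that every nonholonomic system with compact configuration manifold is, in any compact range of energies free of equilibria, the classical limit of a closed quantum system. The Hilbert space and the observables are the usual ones, and the Hamiltonian is the unconstrained Schr\"odinger operator plus a self-adjoint operator of finite rank and norm $O(\hbar^{1/2})$. All the states in that range which nearly satisfy the constraints follow the Lagrange--d'Alembert dynamics, with an error $O(\hbar^{1/2})$ for wave packets. Both exponents are optimal. Moreover, the constraints can be maintained uniformly in time if and only if the classical flow preserves a measure comparable to the volume. In contrast, for completely nonholonomic constraints the bracket itself has no quantization by compact self-adjoint operators.
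\end{abstract}

\tableofcontents

\section{Introduction}

The correspondence principle asks that a quantum system reproduce a classical one when Planck's constant is small. For Hamiltonian systems this is a theorem: commutators converge to Poisson brackets and, by Egorov's theorem, the Schr\"odinger evolution converges to the Hamiltonian flow. Holonomic constraints fit into this picture, since they only reduce the configuration manifold.

Rolling and skating bodies do not fit into it. Their motion conserves the energy, but it may have attractors, and the bracket that generates it satisfies the Jacobi identity only when the constraints are integrable \cite{vdSM}. In 1951, Eden \cite{Eden1,Eden2} proposed to quantize these systems by means of an operator $\gamma$ that sends free states to constrained ones. De Le\'on, Lainz, L\'opez-Gord\'on and Marrero \cite{dLLM} identified $\gamma$ as an orthogonal projection, proved that the resulting Eden bracket is the usual nonholonomic bracket, and asked again for the quantum counterpart of a nonholonomic system. Quantizing the projected Hamiltonian $H\circ\gamma$ does not answer the question. The classical limit is then the Hamiltonian flow of $H\circ\gamma$, which in general leaves the constraint submanifold.

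Several partial answers are known. Bloch and Rojo \cite{BR} treated a particular system, and Fernandez \cite{Fer} a class of systems that can first be made Hamiltonian. Li \cite{Li} quantized every almost Poisson bracket, but his observables are not self-adjoint. Recently, Schubring and Ganeshan \cite{SG} obtained the Chaplygin sleigh and the Suslov problem from Lindblad equations with large friction, using semiclassical approximations and simulations. Their quantum systems are open. They find that the quantum skater keeps heating up, and they raise the question of stationary states for general nonholonomic systems.

In the present paper we show that neither dissipation nor additional degrees of freedom are needed. Consider any nonholonomic system on a compact manifold $Q$, and a compact range of energies without equilibria. We construct a time-independent perturbation of the Schr\"odinger operator on $L^2(Q)$, of norm $O(\hbar^{1/2})$, which enforces the constraints and has the nonholonomic flow as its classical limit (Theorem~\ref{thm:main}). The exponent $1/2$ is optimal, both for the perturbation and for the error (Theorem~\ref{thm:sharp}). We also determine when the constraints can be kept for all times. This happens exactly when the classical system has an invariant measure comparable to the volume, and then there are many constrained stationary states (Theorem~\ref{thm:measure}). Finally, we prove that, for completely nonholonomic constraints, Dirac's rule for the Eden bracket cannot hold in operator norm if bounded regions of phase space carry finitely many states (Theorem~\ref{thm:nogo}).

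The construction has two steps. The first one produces an orthonormal family of localized states that nearly spans the constrained states. In the whole phase space the Balian--Low theorem obstructs such bases. We avoid the obstruction by locating the forbidden momenta only up to a bounded factor, much as Wilson bases give up the sign of the momentum \cite{Dau}. The tool is the infinite repetition argument of Eilenberg and Pe{\l}czy\'nski \cite{Pel}; see \cite{HR} for a related effect of infinite multiplicity. In the second step we cut the flow into closed approximate trajectories, combining ideas of Lax \cite{Lax} and Maharam \cite{Mah}. Along each of them, the Hamiltonian is the logarithm of a cyclic shift, written in a basis of Meyer wavelets.

Section~\ref{sec:survey} fixes the classical and quantum settings. The main theorem is stated and proved in Section~\ref{sec:main}, and applied to invariant measures in Section~\ref{sec:measure}. Section~\ref{sec:jacobi} contains the optimality results and the obstruction to quantizing the bracket. The sleigh and the rolling ball are discussed in Section~\ref{sec:examples}, and some open problems in Section~\ref{sec:conclusions}.

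\section{Nonholonomic and quantum mechanics: a brief survey}\label{sec:survey}

\subsection{The Hamiltonian description}

Let $(Q,g,V,D)$ be a nonholonomic mechanical system. Here $Q$ is a compact connected manifold without boundary of dimension $n$, $g$ is a Riemannian metric, $V\in C^\infty(Q)$, and $D\subset TQ$ is a distribution of corank $r$, with $1\le r<n$. The Hamiltonian is $H(q,p)=\frac12|p|^2+V(q)$. The \textbf{constraint submanifold} is $M=\flat_g(D)$, which has codimension $r$ in $T^*Q$. The orthogonal decomposition $T^*Q=M\oplus D^\circ$ defines Eden's projector $\gamma\colon T^*Q\to M$.

The \textbf{Eden bracket} of $a,b\in C^\infty(M)$ is
\[
\{a,b\}_E=\{a\circ\gamma,b\circ\gamma\}_{can}\big|_M\,.
\]
It coincides with the nonholonomic bracket \cite{dLLM}. In particular, the Lagrange--d'Alembert equations are given by $X_{nh}=\{\,\cdot\,,H|_M\}_E$, and the vector fields $\{\,\cdot\,,b\}_E$ span
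\[
T^DM=\{Z\in TM\mid T\pi_Q(Z)\in D\}\,.
\]
The Jacobi identity holds if and only if $D$ is integrable \cite{vdSM}.

The flow $\varphi_t$ of $X_{nh}$ preserves $H$, so it is complete. For $J\subset\RR$ we put $M_J=M\cap H^{-1}(J)$. An interval $J$ of positive length will be called \textbf{admissible} if $M_J$ is not empty and contains no zero of $X_{nh}$. Every interval above $\max V$ is admissible. Notice that $d(H|_M)\neq0$ on $M_J$ when $J$ is admissible.

\subsection{The quantum description}

The Schr\"odinger operator of the unconstrained system is $\hat H_0=-\frac{\hbar^2}{2}\Delta_g+V$, acting on $L^2(Q)$. We fix a semiclassical quantization $f\mapsto\Op(f)$ of $C_c^\infty(T^*Q)$ that sends real functions to self-adjoint operators. In each chart it agrees with the Weyl quantization up to $O(\hbar)$. For $G\in C_c^\infty(\RR)$ we have, in operator norm,
\begin{equation}\label{eq:calculus}
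\begin{gathered}
{}[\Op(f),\Op(f')]=i\hbar\Op(\{f,f'\}_{can})+O(\hbar^2)\,,\qquad
G(\hat H_0)=\Op(G\circ H)+O(\hbar)\,,\\
e^{it\hat H_0/\hbar}\Op(f)\,e^{-it\hat H_0/\hbar}=\Op(f\circ\exp tX_H)+O(\hbar)\,,
\end{gathered}
\end{equation}
the last formula being uniform for bounded $t$ (see \cite[Chapters 14 and 15]{Zw}).

Classically, the constraints read $p-\gamma p=0$. Accordingly, we define the \textbf{constraint defect} of a wave function by
\[
\delta(\psi)=\hbar^{1/2}\|\psi\|+\|(1-\gamma)(\hbar\,d\psi)\|\,.
\]

Throughout the paper, $\eps=\hbar^{1/2}$ is small. The letters $C$ and $c$ denote positive constants independent of $\hbar$, of $t$ and of the vectors involved, and $A\asymp B$ means $cB\le A\le CB$. Distances $|z-z'|$ in $T^*Q\cong TQ$ come from an embedding of $Q$ in a Euclidean space, and $\vol$ is a fixed smooth volume on $M$. A function on an index set acts on sequences by multiplication. We often use Schur's test: a matrix whose rows and columns have absolute sums at most $C$ has norm at most $C$.

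\section{Quantization of the nonholonomic dynamics}\label{sec:main}

Given a bounded self-adjoint operator $W_\hbar$ and an interval $J$, we write
\[
\hat H=\hat H_0+W_\hbar\,,\qquad U_t=e^{-it\hat H/\hbar}\,,\qquad \cH_J=\operatorname{Ran}\mathbf 1_J(\hat H)\,.
\]

\begin{theorem}\label{thm:main}
Let $J$ be a compact admissible interval. For small $\hbar$ there is a self-adjoint operator $W_\hbar$ of finite rank on $L^2(Q)$, with
\[
\|W_\hbar\|\le C\hbar^{1/2}\,,
\]
such that the following holds for all $\psi\in\cH_J$ and $t\in\RR$.
\begin{enumerate}
\item The constraints are propagated:
\begin{equation}\label{eq:constraint}
\delta(U_t\psi)\le Ce^{C|t|}\,\delta(\psi)\,.
\end{equation}
\item If $f,f_t\in C_c^\infty(T^*Q)$ and $f_t=f\circ\varphi_t$ on $M$, then
\begin{equation}\label{eq:egorov}
\big\|\big(U_t^*\Op(f)U_t-\Op(f_t)\big)\psi\big\|\le\big(C_fe^{C|t|}+C_{f_t}\big)\,\delta(\psi)\,.
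\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
A wave packet centred at an interior point $x$ of $M_J$ is, up to $O(\hbar^{1/2})$, a state of $\cH_J$ with defect $O(\hbar^{1/2})$ (see Lemma~\ref{lem:defect}). Hence it follows the nonholonomic trajectory of $x$ with that accuracy. Eden's commutation relations also hold on constrained states. Indeed, call $f\in C_c^\infty(T^*Q)$ an \textbf{Eden extension} of $a\in C_c^\infty(M)$ if $f=a\circ\gamma$ near $M$. If $f,f',f''$ are Eden extensions of $a$, $b$ and $\{a,b\}_E$, then \eqref{eq:calculus} and the case $t=0$ of \eqref{eq:egorov} give
\[
\big\|\big([\Op(f),\Op(f')]-i\hbar\Op(f'')\big)\psi\big\|\le C\hbar\,\delta(\psi)\,,\qquad\psi\in\cH_J\,.
\]
\end{remark}

\begin{remark}
The operator $W_\hbar$ is not a differential operator, and it depends on choices. The only properties of $X_{nh}$ used in its construction are that it preserves $H$ and that neither $X_{nh}$ nor $d(H|_M)$ vanishes on $M_J$. Thus the theorem shows that the Schr\"odinger equation can produce d'Alembert's principle, but not that it singles out this principle.
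\end{remark}

The proof requires some preparation. We fix compact admissible intervals $J\subset J_0\subset J_1\subset J_2$, each contained in the interior of the next.

\subsection{Wave packets}

Take a finite atlas in whose charts the Riemannian volume is the Lebesgue measure, and real functions $\chi_\alpha$ compactly supported in the charts with $\sum\chi_\alpha^2=1$. A \textbf{wave packet} with centre $z=(q_0,p_0)$ is a function given in a chart by
\[
\eps^{-n/2}\,a\big((q-q_0)/\eps\big)\,e^{ip_0\cdot q/\hbar}\,,
\]
where $a$ stays in a bounded subset of $C_c^\infty(\RR^n)$. A family of wave packets is \textbf{regular} if its centres lie in a fixed compact set and each ball of radius $\eps$ contains a bounded number of them.

Choose a real $\eta\in C_c^\infty((-\pi,\pi)^n)$ with $\sum_{j\in\ZZ^n}\eta(\cdot-j)^2=1$. We shall use two families. The first one is
\[
\xi_i(q)=(2\pi\eps)^{-n/2}\chi_\alpha(q)\,\eta(q/\eps-j)\,e^{\mathrm i\,l\cdot q/\eps}\,,\qquad i=(\alpha,j,l)\in I\,,
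\]
with centres $z_i=(\eps j,\eps l)$, where $j,l\in\ZZ^n$ and the functions that vanish identically are omitted. By Parseval's identity on cubes of side $2\pi\eps$, the map
\[
T\colon L^2(Q)\to\ell^2(I)\,,\qquad (T\psi)_i=\langle\xi_i,\psi\rangle\,,
\]
is an isometry (this is the construction of \cite{DGM}). We put $P=TT^*$. The second family is
\[
u_{b,l}(q)=(2\pi\eps)^{-n/2}\,\eta\Big(\frac{q-b}{2\pi\eps}\Big)\,e^{\mathrm i\,l\cdot q/\eps}\,,\qquad l\in\ZZ^n\,,
\]
where $b$ runs over a maximal $C_0\eps$-separated subset of $Q$, and we use a chart with $\chi_\alpha(b)\ne0$. For $C_0$ large, different points $b$ give disjoint supports. Since the periodization of $\eta^2$ is $1$, this family is orthonormal. The centres of each of the two families are $C\eps$-dense in any compact subset of $T^*Q$, and the packets centred in such a subset form a regular family.

\begin{lemma}\label{lem:packets}
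Let $(u_\sigma)$ be a regular family with centres $z_\sigma$, and let $\Upsilon k=\sum k_\sigma u_\sigma$. Then
\begin{equation}\label{eq:decay}
|\langle\xi_i,u_\sigma\rangle|\le C_N\big(1+|z_i-z_\sigma|/\eps\big)^{-N}\quad\text{for all }N\,.
\end{equation}
Moreover, $\|\Upsilon\|\le C$, $\|\hat H_0\Upsilon-\Upsilon H(z)\|\le C\eps$ and, for $f\in C_c^\infty(T^*Q)$,
\[
\|T\Op(f)-f(z)T\|+\|\Op(f)\Upsilon-\Upsilon f(z)\|\le C_f\,\eps\,.
\]
\end{lemma}

\begin{proof}
The scalar product vanishes unless the base points are $C\eps$-close. In that case, Taylor's formula for the phase shows that $u_\sigma$ is also a wave packet in the chart of $\xi_i$. Up to a phase, the scalar product is then the Fourier transform at $(p_i-p_\sigma)/\eps$ of a function in a bounded subset of $C_c^\infty$. This proves \eqref{eq:decay}, and Schur's test gives $\|\Upsilon\|=\|T\Upsilon\|\le C$. By differentiation, $\eps^{-1}(\hat H_0-H(z_\sigma))u_\sigma$ is again a regular family, which gives the bound for $\hat H_0$.

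Let $T_0$ be the analogue of $T$ on $\RR^n$, without the factor $\chi_\alpha$, and let $\hat p=-i\hbar\nabla$. The operators $T_0q-\eps j\,T_0$ and $T_0\hat p-\eps l\,T_0$ are transforms of the same type whose windows are $O(\eps)$, so their norms are $O(\eps)$. Duhamel's formula gives
\[
\big\|T_0\,e^{i(a\cdot q+b\cdot\hat p)}-e^{i\eps(a\cdot j+b\cdot l)}\,T_0\big\|\le C\eps(|a|+|b|)\,.
\]
Integrating against the Fourier transform of the symbol in each chart, we obtain $T\Op(f)-f(z)T=O(\eps)$. Finally, $f(z)T\Upsilon-T\Upsilon f(z)=O(\eps)$ by \eqref{eq:decay} and Schur's test, and the last estimate follows.
\end{proof}

We now express the defect in terms of $T$. For $m=0,1,\dots$ let
\[
w_m(z)=\min\big\{1,\ 2^{m/r}\big(\eps+\dist(z,M)\big)+\dist(H(z),J_0)\big\}\,,\qquad w=w_0\,.
\]
We have $w_m(z)\le C(1+|z-z'|/\eps)\,w_m(z')$. Hence the matrices in \eqref{eq:decay} and their adjoints are bounded for the norms $\|w_m\,\cdot\,\|$, uniformly in $m$.

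\begin{lemma}\label{lem:defect}
Suppose that $\|W_\hbar\|\le C\eps$. There are finitely many $f_A\in C_c^\infty(T^*Q)$, vanishing on $M$, such that every $\psi\in\cH_J$ satisfies
\begin{equation}\label{eq:defect}
\|wT\psi\|\le C\delta(\psi)\,,\qquad \delta(\psi)\le C\eps\|\psi\|+\sum_A\|\Op(f_A)\psi\|\,.
\end{equation}
If $u$ is a wave packet whose centre $z$ has its energy in a fixed compact subset of the interior of $J$, there is $\tilde u\in\cH_J$ with $\|\tilde u-u\|=O(\eps)$ and $\delta(\tilde u)\le C\dist(z,M)+O(\eps)$, where $C$ does not depend on that subset.
\end{lemma}

\begin{proof}
By Duhamel's formula and Fourier inversion, $G(\hat H)-G(\hat H_0)=O(\eps)$ for every $G\in C_c^\infty(\RR)$. Take $G$ supported in $J_0$ and equal to $1$ on $J$. Applying this estimate to $G(\lambda)$ and to $\lambda G(\lambda)$, we see that $\psi-G(\hat H_0)\psi=O(\eps\|\psi\|)$ in the graph norm of $\hat H_0$.

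Choose vector fields $e_A$ with $\sum_A\langle p,e_A\rangle^2=|p-\gamma p|^2$, and put $f_A=\langle p,e_A\rangle\,G(H)$. Since $-i\hbar e_A\,G(\hat H_0)=\Op(f_A)+O(\hbar)$, the three numbers $\|\hbar e_A\psi\|$, $\|\Op(f_A)\psi\|$ and $\|f_A(z)T\psi\|$ agree up to $O(\eps\|\psi\|)$. Also, $\|(1-G(H(z)))T\psi\|=O(\eps\|\psi\|)$. Now \eqref{eq:defect} follows, because $w\le C(\eps+\sum|f_A|+|1-G\circ H|)$.

For the last assertion, take $\tilde u=G_1(\hat H)u$, where $G_1$ is supported in $J$ and equals $1$ on the given compact set, and apply Lemma~\ref{lem:packets} and \eqref{eq:defect}.
\end{proof}

\subsection{An orthonormal family along the constraint submanifold}

Let $Z$ be a vector field on $M$ with $Z(H)=1$ near $M_{J_2}$. The formula
\[
\kappa(z)=\exp\big((H(z)-H(\gamma z))Z\big)(\gamma z)
\]
defines a retraction onto $M$ of a neighbourhood of $M_{J_2}$ in $T^*Q$, and $H\circ\kappa=H$.

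Let $C_1$ be a large constant. Take a maximal $C_1\eps$-separated subset $\cN_1$ of $M_{J_1}$, extend it to a maximal $C_1\eps$-separated subset $\cN$ of $M$, and put $\cN_2=\cN\cap M_{J_2}$. We say that $z$ \textbf{lies over} $x$ if $x$ is the point of $\cN$ nearest to $\kappa(z)$, ties being broken arbitrarily.

Fix $x\in\cN_2$. By comparison of volumes, each of our two families has $\asymp(s/\eps)^r$ centres over $x$ within distance $s$ of $M$, for $C_1\eps\le s\le c$. We list these packets by increasing distance to $M$, as $\xi_{x,\nu}$ and $u_{x,\nu}$ with $1\le\nu\le\nu_*$. Here $\nu_*=\lfloor c_0\eps^{-r}\rfloor$ for a small constant $c_0\le1$. The \textbf{width} of the label $(x,\nu)$ is
\[
\rho(x,\nu)=\eps\,\nu^{1/r}\,.
\]
The centre $z$ of $\xi_{x,\nu}$ or of $u_{x,\nu}$ then satisfies
\begin{equation}\label{eq:centres}
\eps+\dist(z,M)\asymp\rho\,,\qquad |\kappa(z)-x|+|H(z)-H(x)|\le C\eps\,,\qquad |z-x|\le C\rho\,.
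\end{equation}
In consequence, there is an integer $C_2\ge1$ with the following property.
\begin{itemize}
\item[$(*)$] Let $x\in\cN_1$ and $\nu\le\bar\nu\le\nu_*/C_2$. Every packet of either family whose centre is within $c\,\eps\bar\nu^{1/r}$ of that of $\xi_{x,\nu}$ has a label $(x',\nu')$ with $x'\in\cN_2$ and $\nu'\le C_2\bar\nu$.
\end{itemize}
We put
\[
\nu_0=\lfloor\nu_*/(8C_2)\rfloor\,,\qquad \nu_1=4C_2\nu_0\,,\qquad \Lambda=\cN_1\times\{1,\dots,\nu_0\}\,.
\]

\begin{proposition}\label{prop:basis}
There is an isometry $B\colon\ell^2(\Lambda)\to L^2(Q)$, with values in $C^\infty(Q)$, such that for all $f\in C_c^\infty(T^*Q)$, $k\in\ell^2(\Lambda)$ and $\psi\in L^2(Q)$,
\begin{align}
\|\hat H_0B-BH(x)\|&\le C\eps\,,\label{eq:B1}\\
\|(\Op(f)B-Bf(x))k\|&\le C_f\|\rho k\|\,,\label{eq:B2}\\
\|\rho B^*\psi\|+\|\psi-BB^*\psi\|&\le C\|wT\psi\|\,.\label{eq:B3}
\end{align}
\end{proposition}

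\begin{proof}
The family $(\xi_i)$ is complete but redundant. We will store its redundancy in the packets $u_{x,\nu}$ with $\nu$ odd, after emptying them by the substitution $\nu\mapsto2\nu$.

\emph{Construction.} Let $\mathcal F=\bigoplus_{m\ge0}\ell^2(I)$. The operator $\mathcal E\colon\mathcal F\to L^2(Q)\oplus\mathcal F$ given by
\[
\mathcal Ek=(T^*k_0,k')\,,\qquad k'_m=(1-P)k_m+Pk_{m+1}\,,
\]
is unitary. Its inverse sends $(\psi',k')$ to
\begin{equation}\label{eq:inverse}
k_0=T\psi'+(1-P)k'_0\,,\qquad k_m=Pk'_{m-1}+(1-P)k'_m\quad(m\ge1)\,.
\end{equation}
We regard $\ell^2(\Lambda)$ as a coordinate subspace of $\mathcal F$ by letting $k(x,2^m(2\nu-1))$ be the entry $k_m(x,\nu)$ of $k_m$ at $\xi_{x,\nu}$.

Call a pair $(\nu,m)$ retained if $2^m\le\nu_0$ and $\nu\le C_22^{-m/2}\nu_0$. There are at most $\nu_1$ such pairs. Number them injectively by integers $\iota(\nu,m)\in\{1,\dots,\nu_1\}$, in such a way that $\iota(\nu,m)=2^m(2\nu-1)$ whenever this number is at most $\nu_0$. Then
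\begin{equation}\label{eq:iota}
\iota(\nu,m)\asymp\min\{2^m\nu,\nu_0\}\,.
\end{equation}
Let $S$ be the operator that sends $u_{x,\nu}$ to $u_{x,2\nu}$, for $x\in\cN_2$ and $\nu\le\nu_1$, and is the identity on the orthogonal complement of these $u_{x,\nu}$. Define
\[
\mathcal R(\psi',k')=S\psi'+\sum_{x\in\cN_2}\ \sum_{(\nu,m)\text{ retained}}k'_m(x,\nu)\,u_{x,2\iota(\nu,m)-1}\,,
\]
so that $\|\mathcal R\|\le3$, and let $B_0$ be the restriction of $\mathcal R\mathcal E$ to $\ell^2(\Lambda)$.

\emph{Isometry.} The operator $\mathcal R$ preserves the norm of $(\psi',k')$ provided that $k'$ has only entries that occur in the sum above, and that $\psi'$ is orthogonal to the $u_{x,\nu}$ with $\nu_1<\nu\le2\nu_1$. Let $k\in\ell^2(\Lambda)$. Then $k'_m=0$ if $2^m>\nu_0$. For the other values of $m$, apply $(*)$ with $\bar\nu=2^{-m/2}\nu_0$, and note that $\bar\nu^{1/r}\ge c\,\eps^{-1/2}$. By \eqref{eq:decay}, the vector $\mathcal Ek$ satisfies both conditions up to $O(\hbar^\infty)\|k\|$. Hence $B_0^*B_0=1+O(\hbar^\infty)$, and
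\[
B=B_0(B_0^*B_0)^{-1/2}=B_0\big(1+O(\hbar^\infty)\big)
\]
is an isometry with the same range as $B_0$. Since $\rho,w\ge\eps$, it suffices to prove the estimates for $B_0$, reading the last term of \eqref{eq:B3} as the distance from $\psi$ to the range.

\emph{Locality.} Let $\Xi$ and $\Upsilon$ be the operators associated by Lemma~\ref{lem:packets} with $(\xi_{x,\nu})$ and $(u_{x,\nu})$. By construction, $B_0=\Xi A_1+\Upsilon A_2$. Each $A_j$ is a sum of at most five matrices obtained from the identity, from $\Upsilon^*\Xi$ or from $\bigoplus_mP$ by deleting and relabelling rows and columns. The relabellings preserve $x$. In the block $m$ they replace $\nu$, in both rows and columns, by a number comparable to $\min\{2^m\nu,\nu_0\}$; for $\Upsilon^*\Xi$ we take $m=0$. Therefore, by \eqref{eq:decay}, \eqref{eq:centres} and \eqref{eq:iota}, the matrices $A_j$ still pass Schur's test after their entries are multiplied by
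\[
\frac{|x-x'|}{\eps}+\frac{\rho}{\rho'}+\frac{\rho'}{\rho}\,.
\]
Thus $f(x)A_j-A_jf(x)=O(\eps)$ for Lipschitz $f$, and $\rho A_j\rho^{-1}$ and $\rho A_j^*\rho^{-1}$ are bounded. Together with Lemma~\ref{lem:packets} and \eqref{eq:centres}, this gives \eqref{eq:B1} and \eqref{eq:B2}. Since $\rho\le Cw$ and
\begin{equation}\label{eq:coeff}
\|w\,\Xi^*\psi\|+\|w\,\Upsilon^*\psi\|\le C\|wT\psi\|\,,
\end{equation}
it also gives the bound for $\rho B_0^*\psi$.

\emph{Completeness.} Given $\psi$, put $\psi_{x,\nu}=\langle u_{x,\nu},\psi\rangle$, and define $\psi'\in L^2(Q)$ and $k'\in\ell^2(\Lambda)$ by
\[
\psi'=\psi+\sum_{x\in\cN_2,\ \nu\le\nu_1}(\psi_{x,2\nu}-\psi_{x,\nu})\,u_{x,\nu}\,,\qquad k'(x,\nu)=\psi_{x,2\nu-1}\,.
\]
Then $\mathcal R(\psi',k')-\psi$ is a sum of distinct terms $\pm\psi_{x,\nu}u_{x,\nu}$ with $\nu>\nu_0$ or $x\notin\cN_1$. On these labels $w\ge c$, so this difference is $O(\|wT\psi\|)$ by \eqref{eq:coeff}.

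Next, let $k=\mathcal E^{-1}(\psi',k')$. At the centre of $\xi_{x,\nu}$ or $u_{x,\nu}$ we have
\[
w_m\asymp\min\big\{1,\ \eps(2^m\nu)^{1/r}+\dist(H(x),J_0)\big\}\,.
\]
Hence \eqref{eq:coeff} gives $\|wT\psi'\|^2+\sum_m\|w_mk'_m\|^2\le C\|wT\psi\|^2$. By \eqref{eq:inverse} and \eqref{eq:decay}, the same bound holds for $\sum_m\|w_mk_m\|^2$. But $w_m\ge c$ on all the coordinates of $\mathcal F$ outside $\Lambda$. Thus $\|k-\mathbf 1_\Lambda k\|\le C\|wT\psi\|$, and we conclude that $\|B_0\mathbf 1_\Lambda k-\psi\|\le C\|wT\psi\|$.
\end{proof}

\subsection{The dynamics along loops}

We now define the dynamics on $\ell^2(\Lambda)$. We say that the flow has \textbf{bounded distortion} on $M_{J_1}$ if the Jacobians of the maps $\varphi_t$, $t\in\RR$, lie between two positive constants on this set.

\begin{proposition}\label{prop:model}
There is a self-adjoint operator $K$ on $\ell^2(\Lambda)$ with $\|K-H(x)\|\le C\eps$ such that, for all $k$, all $t$ and every Lipschitz function $f$ on $M_{J_1}$,
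\begin{align}
\|\rho\,e^{-itK/\hbar}k\|&\le Ce^{C|t|}\|\rho k\|\,,\label{eq:K1}\\
\big\|\big(f(x)e^{-itK/\hbar}-e^{-itK/\hbar}f(\varphi_tx)\big)k\big\|&\le C_fe^{C|t|}\|\rho k\|\,.\label{eq:K2}
\end{align}
If the flow has bounded distortion on $M_{J_1}$, then $K$ can be chosen so that \eqref{eq:K1} holds without the exponential factor.
\end{proposition}

The proof rests on two lemmas. Let $\mu_0\asymp\eps^{-r}$ be an integer. A \textbf{loop} of energy $E$ is a periodic map $s\mapsto(y(s),\mu(s))\in M_{\{E\}}\times\{1,\dots,\mu_0\}$, made of finitely many pieces per period, on each of which $y$ is an integral curve of $X_{nh}$ and $\mu$ is constant. We put $\varrho(s)=\eps\,\mu(s)^{1/r}$.

\begin{lemma}\label{lem:loops}
For every $E\in J_1$ there is a finite collection of loops of energy $E$, whose pieces have duration at least $c$, with the following properties. All constants are uniform in $E$.
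\begin{enumerate}
\item On each loop, $\varrho(s+t)+|y(s+t)-\varphi_t(y(s))|\le Ce^{C|t|}\varrho(s)$.
\item For each value of $\mu$, the pieces with this value are $C\eps$-dense in $M_{\{E\}}$, and they spend a total time at most $C_R\,\eps$ in any ball of radius $R\eps$. These constants do not depend on $\mu_0$.
\item If the flow has bounded distortion on $M_{J_1}$, then $\mu$ is constant on each loop.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma=M_{\{E\}}$ and let $\mathfrak m$ be the measure $\vol/dH$ on $\Sigma$. In case iii), replace $\mathfrak m$ by a weak limit of its time averages. This limit is invariant, and its density lies between two constants independent of $E$.

Since $X_{nh}\ne0$, there is $s_0>0$ such that $|\varphi_s(y)-y|\ge c|s|$ for $|s|\le s_0$. Choose a maximal set $Y\subset\Sigma$ such that the arcs $\varphi_{[0,s_0]}(y)$, $y\in Y$, are at mutual distance at least $\eps$. By maximality, every point of $\Sigma$ is $C\eps$-close to some arc $\varphi_{[-s_0,s_0]}(y)$. We can therefore partition $\Sigma$ into Borel sets $R_y$, such that $R_y$ contains the $\eps/3$-neighbourhood of $\varphi_{[0,s_0]}(y)$ and lies in the $C\eps$-neighbourhood of $\varphi_{[-s_0,s_0]}(y)$. Then $\mathfrak m(R_y)\asymp\eps^{\dim\Sigma-1}$.

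Let $\mathfrak j\asymp1$ be the Jacobian of $\varphi_{4s_0}$ with respect to $\mathfrak m$. The map
\[
\Psi(x,\lambda)=\big(\varphi_{4s_0}(x),\lambda/\mathfrak j(x)\big)
\]
preserves $\mathfrak m\otimes d\lambda$ on $\Sigma\times(0,\infty)$. Form a directed graph whose vertices are the sets $R_y\times(\mu-1,\mu]$, $1\le\mu\le\mu_0$, denoted by $(y,\mu)$, and the set $\Sigma\times(\mu_0,\infty)$, denoted by $\infty$. Give the edge from $A$ to $A'$ the measure of $\Psi(A)\cap A'$ as its weight. Delete the edges of weight zero and the edge from $\infty$ to itself.

The incoming and outgoing weights agree at each $(y,\mu)$, hence also at $\infty$. After multiplication by a common factor, we thus have a circulation whose flux through each $(y,\mu)$ lies between $1$ and a fixed integer. If a circulation subject to integer bounds exists, then an integer one exists \cite[Theorem 11.2]{Sch}; bounds at vertices are reduced to bounds on edges by splitting the vertices. Decomposing this integer circulation, we get cycles which together visit each $(y,\mu)$ at least once and at most $C$ times.

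If $(y,\mu)\to(y',\mu')$ is an edge, then $\mu'\asymp\mu$, and $|\varphi_s(y)-y'|\le C\eps$ for some $s\in[2s_0,6s_0]$. We attach to this visit of $(y,\mu)$ the piece $\varphi_{[0,s)}(y)$, with value $\mu$. If instead the cycle goes from $(y,\mu)$ to $(y',\mu')$ through $\infty$, we take $s=2s_0$. In this case $\mu\asymp\mu'\asymp\mu_0$, so that $\varrho\asymp1$. Each cycle has now become a loop. At each of its jumps, $\varrho$ changes by a bounded factor and $y$ moves by at most $C\varrho$. There are at most $1+C|t|$ jumps in time $|t|$, and $\varphi_t$ is $Ce^{C|t|}$-Lipschitz. This proves i).

The arcs $\varphi_{[0,2s_0]}(y)$ are $C\eps$-dense. The arcs $\varphi_{[0,s_0]}(y)$ are $\eps$-separated, so they spend a total time at most $C_R\eps$ in a ball of radius $R\eps$. The same holds for their images under $\varphi_{s_0},\dots,\varphi_{5s_0}$, which proves ii). In case iii) we have $\mathfrak j=1$, so no edge changes $\mu$ or meets $\infty$.
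\end{proof}

Let $N$ be a power of $2$. Let $\Theta$ be the self-adjoint operator on $\ell^2(\ZZ/N\ZZ)$ that multiplies the plane wave $(e^{ij\theta})_j$ by $\theta$, for $\theta\in\frac{2\pi}{N}\ZZ\cap[0,2\pi)$. Thus $e^{-i\Theta}$ is the cyclic shift. For $0<j<N$, let $n_j$ be the largest power of $2$ dividing $j$, and put $n_0=N$.

\begin{lemma}\label{lem:wavelets}
There is an orthonormal basis $(v_j)$ of $\ell^2(\ZZ/N\ZZ)$ such that, for all $\sigma\in\RR$, the entry $\langle v_{j'},e^{-i\sigma\Theta}v_j\rangle$ vanishes unless $1/4\le n_{j'}/n_j\le4$, and
\[
|\langle v_{j'},e^{-i\sigma\Theta}v_j\rangle|\le C(1+\Delta)^{-3}\,,\qquad \Delta=\frac{\dist(j'-j-\sigma,N\ZZ)}{n_j}\,.
\]
The constant is absolute. The plane waves with $2\pi/3<\theta<4\pi/3$ lie in the span of the $v_j$ with $j$ odd.
\end{lemma}

\begin{proof}
We use discrete Meyer wavelets (see \cite{Dau}). Let $h$ be smooth, real, even and $2\pi$-periodic, with $h(\theta)^2+h(\theta+\pi)^2=1$ and $h=1$ on $[-\pi/3,\pi/3]$. For $a=1,2,4,\dots$ put
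\[
b_a(\theta)=\sqrt{2a}\;h(a\theta+\pi)\prod_{2^l<a}h(2^l\theta)\,,
\]
where $l\ge0$. For $j\ne0$, let $v_j$ have discrete Fourier transform $e^{-ij\theta}b_{n_j}(\theta)$, and let $v_0$ be the constant unit vector. The identity for $h$ shows that the vectors with transforms $\sqrt2\,h(\theta)e^{-ij\theta}$, $j$ even, and $\sqrt2\,h(\theta+\pi)e^{-ij\theta}$, $j$ odd, form an orthonormal basis. Repeating this change of basis on the vectors of even index gives $(v_j)$.

By induction, $b_a$ is supported where $\pi/(3a)\le\dist(\theta,2\pi\ZZ)\le4\pi/(3a)$, and its derivatives of order $p$ are $O(a^{p+1/2})$. The supports give the first and last assertions. For $j,j'\neq0$, the function $b_{n_j}b_{n_{j'}}\mathbf 1_{(0,2\pi)}$ is smooth on $\RR$, and its inverse Fourier transform $F$ satisfies $|F(s)|\le C(1+|s|/n_j)^{-3}$. By Poisson summation, the entry equals $\sum_{l\in\ZZ}F(j'-j-\sigma+lN)$, and the bound follows. Finally, $\Theta v_0=0$, and $\Delta\le1/2$ when $j=0$.
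\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Take the loops of Lemma~\ref{lem:loops} for all $E\in\eps\ZZ\cap J_1$. Write the period of each loop as $N\tau$, where $N$ is a power of $2$ and $\eps\le\tau<2\eps$. The \textbf{sites} of the loop are the elements $j\in\ZZ/N\ZZ$. We give them the positions and widths
\[
y_j=y(j\tau)\,,\qquad \varrho_j=\min\{1,\,n_j\varrho(j\tau)\}\,.
\]
Attach each site to a point of $\cN_1$ nearest to its position. If $C_1$ was chosen large enough, Lemma~\ref{lem:loops} ii) shows that each $x\in\cN_1$ receives, for each value of $\mu$, at most $C_3$ sites, at least one of them odd. Since $C_3$ does not depend on $\mu_0$, we may take $\mu_0=\lfloor\nu_0/C_3\rfloor$.

List the sites attached to $x$ by increasing width, and give the $\nu$-th one the label $(x,\nu)\in\Lambda$. One of the first $\nu$ sites has $\mu\ge\nu/C_3$, so the $\nu$-th width is at least $\eps(\nu/C_3)^{1/r}$. The odd sites show that it is at most $\eps\nu^{1/r}$ if $\nu\le\mu_0$, and it is always at most $1$. Hence
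\begin{equation}\label{eq:sites}
\varrho_j\asymp\rho(x,\nu)\,,\qquad |y_j-x|\le C\eps\,.
\end{equation}
The labels that remain unused have $\nu>\mu_0$, and so $\rho\asymp1$. On them we put $K=H(x)$, and the estimates are trivial. On each loop we identify the basis vector labelled by the site $j$ with $v_j$, and put
\[
K=E+\frac\hbar\tau\,\Theta\,.
\]
Since $\hbar/\tau\le\eps$, we have $\|K-H(x)\|\le C\eps$.

Apply Lemma~\ref{lem:wavelets} with $\sigma=t/\tau$. We claim that every non-zero entry satisfies
\begin{equation}\label{eq:entry}
\varrho_{j'}+|y_{j'}-\varphi_t(y_j)|\le Ce^{C|t|}(1+\Delta)\,\varrho_j\,.
\end{equation}
The left-hand side is bounded, so we may assume that $\varrho_j<1$. Modulo the period, $j'\tau=j\tau+t+s$ with $|s|=\Delta n_j\tau\le2\Delta\varrho_j$. If $|s|>1$, the claim is again trivial. If $|s|\le1$, it follows from Lemma~\ref{lem:loops} i), from $n_{j'}\le4n_j$ and from $|\varphi_{t+s}(y_j)-\varphi_t(y_j)|\le C|s|$.

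For fixed $j$, the relevant $j'$ are multiples of $\max\{1,n_j/4\}$, so $\sum_{j'}(1+\Delta)^{-2}\le C$. The same holds with $j$ and $j'$ exchanged. Schur's test, \eqref{eq:sites} and \eqref{eq:entry} now give \eqref{eq:K1} and \eqref{eq:K2}. If $\mu$ is constant on each loop, then $\varrho_{j'}\le4\varrho_j$ for every non-zero entry, and \eqref{eq:K1} is uniform in $t$.
\end{proof}

\subsection{The quantum Hamiltonian}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi=BB^*$, and define
\[
\hat H=BKB^*+(1-\Pi)\hat H_0(1-\Pi)\,.
\]
The operator $R=\hat H_0B-BK$ has norm $O(\eps)$, by \eqref{eq:B1} and Proposition~\ref{prop:model}. We have
\[
W_\hbar=\hat H-\hat H_0=-BB^*RB^*-(1-\Pi)RB^*-BR^*(1-\Pi)\,,
\]
so $W_\hbar$ is self-adjoint, has finite rank, and has norm $O(\eps)$. Moreover, $U_tB=Be^{-itK/\hbar}$.

Let $\psi\in\cH_J$ and $k=B^*\psi$. By \eqref{eq:B3} and \eqref{eq:defect}, both $\|\rho k\|$ and $\|\psi-Bk\|$ are at most $C\delta(\psi)$. Consider the vectors
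\[
\Op(f)U_tBk\,,\qquad Bf(x)e^{-itK/\hbar}k\,,\qquad Be^{-itK/\hbar}f(\varphi_tx)k=U_tBf_t(x)k\,,\qquad U_t\Op(f_t)Bk\,.
\]
The first two differ by at most $C_fe^{C|t|}\delta(\psi)$, by \eqref{eq:B2} and \eqref{eq:K1}. So do the second and the third, by \eqref{eq:K2}. The last two differ by at most $C_{f_t}\delta(\psi)$, by \eqref{eq:B2}. This proves \eqref{eq:egorov}.

Finally, $U_t\psi\in\cH_J$ and the $f_A$ vanish on $M$. Hence \eqref{eq:defect} and \eqref{eq:B2} give
\begin{equation}\label{eq:final}
\delta(U_t\psi)\le C\delta(\psi)+C\|\rho\,e^{-itK/\hbar}k\|\,,
\end{equation}
and \eqref{eq:constraint} follows from \eqref{eq:K1}.
\end{proof}

\section{Application to invariant measures and stationary states}\label{sec:measure}

Whether a nonholonomic system has an invariant measure is a classical question (see \cite{FGM}). We now show that it has a quantum meaning. A measure on $M_J$ is \textbf{comparable to the volume} if it has a density lying between two positive constants.

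\begin{theorem}\label{thm:measure}
Let $\mathcal J$ be an open admissible interval. The following conditions are equivalent:
\begin{enumerate}
\item For every compact interval $J\subset\mathcal J$ of positive length, the flow preserves a measure on $M_J$ comparable to the volume.
\item For every such $J$, the operator $W_\hbar$ of Theorem~\ref{thm:main} can be chosen so that
\[
\delta(U_t\psi)\le C\delta(\psi)\qquad\text{for all }t\in\RR\text{ and }\psi\in\cH_J\,.
\]
\end{enumerate}
In that case, one can also arrange that $\hat H$ has at least $c\,\hbar^{-\frac12\dim M}$ orthonormal eigenfunctions $\psi\in\cH_J$ with $\delta(\psi)\le C\hbar^{1/2}$.
\end{theorem}

The necessity of i) comes from the following fact: a unitary evolution can contract volume in $M$ only by spreading the states away from $M$.

\begin{proposition}\label{prop:jacobian}
Let $W_\hbar=O(\hbar^{1/2})$ be any self-adjoint operators satisfying \eqref{eq:egorov}. Suppose that $\delta(U_t\psi)\le\Gamma(t)\delta(\psi)$ for all $\psi\in\cH_J$ and all small $\hbar$. Then the Jacobian of $\varphi_t$ is at least $c\,\Gamma(t)^{-r}$ on $M_J$.
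\end{proposition}

\begin{proof}
Fix $t$ and a small closed ball $A$ in the interior of $M_J$, and let $s=\eps^{1/2}$. For small $\hbar$, at least $c\,s^r\eps^{-2n}\vol(A)$ of the orthonormal packets $u_{b,l}$ are centred within distance $s$ of $A$. Let $u$ be one of them. By Lemma~\ref{lem:defect}, $\|wTU_t\tilde u\|\le C_4\Gamma(t)s$, where $C_4$ does not depend on $A$ or $t$.

Choose $f\in C_c^\infty(T^*Q)$ with $0\le f\le1$, $f=1$ on $\varphi_t(A)$ and $\vol(M\cap\operatorname{supp}f)\le2\vol(\varphi_tA)$. By \eqref{eq:egorov} and Lemma~\ref{lem:packets},
\[
\|f(z)TU_t\tilde u\|=\|\Op(f_t)u\|+o(1)=1+o(1)\,,
\]
uniformly in $u$. Let $I'$ be the set of $i\in I$ with $z_i\in\operatorname{supp}f$ and $w(z_i)\le2C_4\Gamma(t)s$. Chebyshev's inequality gives $\sum_{i\in I'}|\langle\xi_i,U_tu\rangle|^2\ge1/2$ for small $\hbar$. The vectors $U_tu$ are orthonormal and $\|\xi_i\|\le1$. Summing over $u$, we obtain
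\[
c\,s^r\eps^{-2n}\vol(A)\le2\,\#I'\le C\,(\Gamma(t)s)^r\eps^{-2n}\vol(\varphi_tA)\,.
\]
Since $A$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Condition i) is equivalent to bounded distortion on every $M_J$. Indeed, an invariant density expresses the Jacobian almost everywhere as a quotient of two of its values, and the Jacobian is continuous. Conversely, under bounded distortion a weak limit of the time averages of $\vol$ is invariant and comparable to $\vol$.

If ii) holds, Proposition~\ref{prop:jacobian} bounds the Jacobians of $\varphi_t$ and $\varphi_{-t}$ from below, uniformly in $t$. This gives i). If i) holds, take $J_2\subset\mathcal J$. Then ii) follows from \eqref{eq:final} and the last assertion of Proposition~\ref{prop:model}.

In this case, consider the loops with $\mu=1$ whose energy lies in the middle half of $J$. They have at least $c\,\eps^{-\dim M}$ sites in total, and so they carry at least $c\,\eps^{-\dim M}$ normalized plane waves $k$ with $2\pi/3<\theta<4\pi/3$. These are eigenvectors of $K$ with eigenvalues in $J$, and $\|\rho k\|\le C\eps$ by Lemma~\ref{lem:wavelets}. The functions $Bk$ are orthonormal eigenfunctions of $\hat H$, and $\delta(Bk)\le C\eps$ by \eqref{eq:defect} and \eqref{eq:B2}.
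\end{proof}

\section{The role of the Jacobi identity}\label{sec:jacobi}

\subsection{Optimality of the exponents}

For Hamiltonian systems, the error in Egorov's theorem is $O(\hbar)$. We now show that the failure of the Jacobi identity raises it to $\hbar^{1/2}$, whatever the quantum Hamiltonian. We say that unit vectors $\psi_x$, depending on $\hbar$, are \textbf{localized at} $x$ if $\|(\Op(f)-f(x))\psi_x\|=O(\hbar^{1/2})$ for every $f\in C_c^\infty(T^*Q)$. Wave packets centred at $x$ and the corresponding states $\tilde u$, once normalized, have this property.

\begin{theorem}\label{thm:sharp}
Let $J$ be a compact admissible interval, and let $\Omega$ be the interior of $M_J$.
\begin{enumerate}
\item For each $x\in\Omega$, let $\psi_x$ be localized at $x$. Suppose that some unitary operators $U_t$, depending on $\hbar$, satisfy
\[
\big\|\big(U_t^*\Op(f)U_t-\Op(f_t)\big)\psi_x\big\|=o(\hbar^{1/2})
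\]
for all $x\in\Omega$, $t\in\RR$, $a\in C_c^\infty(M)$ and all Eden extensions $f$ of $a$ and $f_t$ of $a\circ\varphi_t$. Then $D$ is integrable on $\pi_Q(\Omega)$.
\item Suppose that the constraint forces do not vanish identically on $\Omega$, that is, $X_H$ is not everywhere tangent to $\Omega$. Then any bounded self-adjoint operators $W_\hbar$ for which \eqref{eq:constraint} holds satisfy $\|W_\hbar\|\ge c\,\hbar^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Taking $f$ supported in a small neighbourhood of $\varphi_t(x)$, with $f(\varphi_tx)=1$, we see that $U_t\psi_x$ concentrates at $\varphi_t(x)$. Now let $a_1,a_2$ be real, with real Eden extensions $f_j$ and $f_{j,t}$, and put
\[
A_j=U_t^*\Op(f_j)U_t-a_j(\varphi_tx)\,,\qquad A'_j=\Op(f_{j,t})-a_j(\varphi_tx)\,.
\]
Then $A'_j\psi_x=O(\eps)$ and $(A_j-A'_j)\psi_x=o(\eps)$, so that
\[
\langle\psi_x,[A_1,A_2]\psi_x\rangle=2i\operatorname{Im}\langle A_1\psi_x,A_2\psi_x\rangle=\langle\psi_x,[A'_1,A'_2]\psi_x\rangle+o(\hbar)\,.
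\]
Dividing by $i\hbar$ and using \eqref{eq:calculus}, we get $\{a_1,a_2\}_E(\varphi_tx)=\{a_1\circ\varphi_t,a_2\circ\varphi_t\}_E(x)$. Thus the flow preserves the Eden bracket on $\Omega$, and therefore also the distribution $T^DM$. If $\beta$ is a section of $D^\circ$ and $Y$ is a section of $T^DM$, it follows that
\[
d\beta\big(T\pi_Q(X_{nh}),T\pi_Q(Y)\big)=-(\pi_Q^*\beta)([X_{nh},Y])=0\quad\text{on }\Omega\,.
\]
Over each $q\in\pi_Q(\Omega)$, the velocities $T\pi_Q(X_{nh})$ fill an open subset of $D_q$. Hence $d\beta$ vanishes on $D_q\times D_q$, and Frobenius' theorem applies.

ii) Suppose that $\|W_\hbar\|=o(\eps)$ along a sequence. Choose $x\in\Omega$ and a real $f\in C_c^\infty(T^*Q)$ vanishing on $M$, with $X_H(f)(x)=1$. Let $u$ be a normalized wave packet centred at $x$, let $t=s\eps$ with $s>0$ fixed, and write $U^0_t=e^{-it\hat H_0/\hbar}$. Since $\|U_t-U_t^0\|\le t\|W_\hbar\|/\hbar\to0$, we have $\langle U_t\tilde u,U^0_tu\rangle\to1$. On the other hand, for small $\hbar$,
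\[
\|(\Op(f)-s\eps)U_t^0u\|\le C\eps\,,\qquad \|\Op(f)U_t\tilde u\|\le C\eps\,,
\]
with $C$ independent of $s$. The first bound follows from \eqref{eq:calculus} and Lemma~\ref{lem:packets}. The second follows from \eqref{eq:constraint} and Lemma~\ref{lem:defect}, because $|f|\le Cw$. As $\Op(f)$ is self-adjoint, these bounds give $s\,|\langle U_t\tilde u,U^0_tu\rangle|\le3C$. This is a contradiction for large $s$.
\end{proof}

\subsection{An obstruction to quantizing the Eden bracket}

In Theorem~\ref{thm:main}, the Hilbert space also contains states that violate the constraints. One could try to dispense with them, and to turn the Eden bracket into a commutator on the whole Hilbert space. The Jacobi identity for operators does not by itself forbid this if errors $o(\hbar)$ are allowed, as Li's construction \cite{Li} shows. However, it is impossible when compactly supported real observables are represented by compact self-adjoint operators, as they are in ordinary quantum mechanics. The proof uses traces of antisymmetrized products, in the spirit of Helton and Howe \cite{HH}. For sequences of operators, we write $A\approx A'$ if $\|A-A'\|\to0$.

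\begin{theorem}\label{thm:nogo}
Suppose that $D$ is completely nonholonomic (bracket-generating). Then there is no sequence $\hbar\to0$ with continuous linear maps $\cQ=\cQ_\hbar$ from $C_c^\infty(M)$ to the compact operators on a Hilbert space (which may depend on $\hbar$), sending real functions to self-adjoint operators, such that
\[
\|\cQ(a)\|\to\sup|a|\,,\qquad \cQ(a)\cQ(b)\approx\cQ(ab)\,,\qquad \frac1{i\hbar}[\cQ(a),\cQ(b)]\approx\cQ(\{a,b\}_E)
\]
for all $a$ and $b$.
\end{theorem}

\begin{proof}
Assume that such maps exist. All functions below are real. Let $G\in C_c^\infty(\RR)$ vanish near $0$. Polynomial approximation gives $G(\cQ a)\approx\cQ(G\circ a)$. The formula $[e^{isA},A']=i\int_0^se^{i\sigma A}[A,A']e^{i(s-\sigma)A}\,d\sigma$ and Fourier inversion, applied to each argument in turn, give
\begin{equation}\label{eq:chain}
\frac1{i\hbar}[G(\cQ a),G(\cQ b)]\approx G'(\cQ a)\,G'(\cQ b)\,\cQ(\{a,b\}_E)\approx\cQ(\{G\circ a,G\circ b\}_E)\,.
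\end{equation}

\emph{All ranks are comparable.} Let $\mathcal G$ be the group generated by the flows $\phi_t$ of the vector fields $\{\,\cdot\,,b\}_E$, $b\in C_c^\infty(M)$. Since $T^DM$ is bracket-generating, $\mathcal G$ is transitive by Chow's theorem. By the Banach--Steinhaus theorem, the commutator condition is uniform for $a$ in a compact subset of $C_c^\infty(M)$. Differentiating $e^{is\cQ(b)/\hbar}\cQ(a\circ\phi_{t-s})e^{-is\cQ(b)/\hbar}$ in $s$, we conclude that for each $\phi\in\mathcal G$ there are unitary operators $U$ with
\begin{equation}\label{eq:conj}
\cQ(a\circ\phi)\approx U^*\cQ(a)U\,.
\end{equation}
Fix $a_*$ with $0\le a_*\le1$ and maximum $1$, and let $n_\hbar<\infty$ be the number of eigenvalues of $\cQ(a_*)$ greater than $1/2$. Let $a^\circ=G_0\circ a_*$, where $G_0$ is supported in $(1/2,2)$ and $G_0(1)=1$. Then $\cQ(a^\circ)\approx G_0(\cQ a_*)$, which has rank at most $n_\hbar$; in particular, $n_\hbar\ge1$ eventually. By transitivity, every $a\in C_c^\infty(M)$ is a finite sum $\sum b_j\cdot(a^\circ\circ\phi_j)$ with $\phi_j\in\mathcal G$. Hence $\cQ(a)$ is asymptotic to operators of rank $O(n_\hbar)$. By the min-max principle, $G(\cQ a)$ has rank $O(n_\hbar)$.

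Now fix $G$ as above with $G(\lambda)=\lambda$ on $[1/2,3/2]$. Given $a$, choose $\chi\in C_c^\infty(M)$ equal to $1$ on its support, and $L>2\sup|a|$. Then $a=L\,\big(G\circ(\chi+a/L)-G\circ\chi\big)$. By \eqref{eq:chain}, the operators
\[
\hat a=L\,\big(G(\cQ(\chi+a/L))-G(\cQ\chi)\big)\,,
\]
which have rank $O(n_\hbar)$, satisfy $\hat a\approx\cQ(a)$ and $[\hat a,\hat b]/(i\hbar)\approx\cQ(\{a,b\}_E)$.

\emph{A limit measure.} For a bounded sequence $A$ of rank $O(n_\hbar)$, consider the limit of $\tr(A)/n_\hbar$ along a fixed free ultrafilter. It is the same for any two such sequences with $A\approx A'$. For $A=\hat a$ we get a linear functional of $a$. It is positive, since the negative part of $\hat a$ tends to zero in norm when $a\ge0$. It is therefore given by a Radon measure $\varpi$. If $G_1\ge0$ vanishes near $0$ and equals $1$ on $[1/2,2]$, then $\int G_1\circ a_*\,d\varpi\ge1$, so $\varpi\ne0$. By \eqref{eq:conj}, $\varpi$ is $\mathcal G$-invariant. Hence its support is $M$.

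\emph{The Jacobi identity.} Dividing $\tr([\hat a,\hat b]\hat e)=\tr(\hat a[\hat b,\hat e])$ by $i\hbar n_\hbar$ and passing to the limit, we find
\begin{equation}\label{eq:parts}
\int\{a,b\}_E\,e\,d\varpi=\int a\,\{b,e\}_E\,d\varpi\,.
\end{equation}
Put
\[
\Pf(a_1,\dots,a_4)=\{a_1,a_2\}_E\{a_3,a_4\}_E-\{a_1,a_3\}_E\{a_2,a_4\}_E+\{a_1,a_4\}_E\{a_2,a_3\}_E\,.
\]
The alternating sum $s_4$ of the $24$ products of $\hat a_1,\dots,\hat a_4$ is a signed sum of six products of two commutators, and $s_4/(i\hbar)^2\approx2\cQ(\Pf(a_1,\dots,a_4))$. Cyclic permutations of five letters are even, so $\tr(\hat a_0s_4)$ is alternating in $\hat a_0,\dots,\hat a_4$. Therefore
\[
\int a_0\Pf(a_1,a_2,a_3,a_4)\,d\varpi=-\int a_1\Pf(a_0,a_2,a_3,a_4)\,d\varpi\,.
\]
Take $a_0=1$ near the support of $a_1$. The right-hand side vanishes, and by \eqref{eq:parts} the left-hand side is
\[
\int a_1\big(\{a_2,\{a_3,a_4\}_E\}_E+\{a_3,\{a_4,a_2\}_E\}_E+\{a_4,\{a_2,a_3\}_E\}_E\big)\,d\varpi\,.
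\]
As $a_1$ is arbitrary and $\varpi$ has full support, the Jacobi identity holds. Then $D$ is integrable, which is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Chaplygin sleigh}

Consider a body of mass $m$ and central moment of inertia $I$ sliding on a flat torus, so that $Q=\mathbb T^2\times S^1$. It carries a blade at the point $(x,y)$, with direction $\vartheta$, and its centre of mass is at distance $a\ge0$ along the blade. The constraint is $\dot y\cos\vartheta-\dot x\sin\vartheta=0$, so $r=1$. In terms of the speed $v$ of the blade and of $\omega=\dot\vartheta$, the equations of motion are
\[
\dot v=a\omega^2\,,\qquad \dot\omega=-\beta v\omega\,,\qquad \beta=\frac{ma}{I+ma^2}\,.
\]
Every interval of positive energies is admissible, so Theorem~\ref{thm:main} gives a closed quantum sleigh. The constraint is not integrable, and the constraint force $mIv\omega/(I+ma^2)$ is not identically zero. By Theorem~\ref{thm:sharp}, neither exponent can be improved.

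The divergence of $X_{nh}$ in the coordinates $(x,y,\vartheta,v,\omega)$ is $-\beta v$. Suppose that $a>0$. Along the straight motion $\omega=0$, $v=\sqrt{2E/m}$, the Jacobian is $e^{-\beta vt}$, and Proposition~\ref{prop:jacobian} gives
\[
\Gamma(t)\ge c\,\exp\big(\beta t\sqrt{2E/m}\,\big)\,,\qquad E\in J\,.
\]
Thus the exponential factor in \eqref{eq:constraint} cannot be removed in general. If $a=0$, the volume is invariant. By Theorem~\ref{thm:measure}, this system, which is the skater of \cite{SG} without potential, has a quantization that keeps the constraint for all times and has constrained stationary states.

\subsection{The rolling ball}

Consider a ball whose centre of mass is its geometric centre, with arbitrary moments of inertia, rolling without sliding on a flat torus. Here $Q=\mathbb T^2\times\mathrm{SO}(3)$, $r=2$ and $\dim M=8$. The distribution is completely nonholonomic, so the Eden bracket has no quantization of the kind described in Theorem~\ref{thm:nogo}. On the other hand, Chaplygin \cite{Cha} found a smooth invariant measure for this system. By Theorem~\ref{thm:measure}, for every compact interval of positive energies there is an $O(\hbar^{1/2})$ perturbation of the free Schr\"odinger operator for which the rolling condition is kept at all times. It has at least $c\,\hbar^{-4}$ orthonormal stationary states that satisfy this condition up to $O(\hbar^{1/2})$.

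\section{Conclusions and future work}\label{sec:conclusions}

We have shown that nonholonomic dynamics is a classical limit of ordinary unitary quantum mechanics, for compact configuration manifolds and away from the energies of equilibria. Its two non-Hamiltonian features have separate quantum consequences. The failure of the Jacobi identity limits the accuracy of the correspondence to $\hbar^{1/2}$, and the absence of an invariant measure prevents the constraints from being kept uniformly in time.

The following questions remain open.
\begin{itemize}
\item Lemma~\ref{lem:loops} needs a lower bound for the speed. We do not know whether the exponent $1/2$ is attained on energy levels that contain equilibria.
\item Our operator $W_\hbar$ depends on many choices. It would be of interest to find physical conditions that select one of them, and to see whether it can be made to commute with the symmetries of the system.
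\item For integrable examples, one may ask whether the stationary states of Theorem~\ref{thm:measure} can be chosen to concentrate on the graphs of solutions of the nonholonomic Hamilton--Jacobi equation of \cite{dLLM}.
\end{itemize}

\end{document}
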